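# The exact loss in restricting the operator norm to binary vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lev proved that testing a matrix only on binary vectors recovers its operator norm up to a factor logarithmic in its height. For both of his discrete norms we determine the worst possible loss. The answer is exact at every height for real matrices, and is determined up to a small additive constant for complex matrices. We also replace the height by a smaller $\ell^p$ parameter, which can improve the bounds by an unbounded factor. Finally, we answer Lev's sharpness question for graphs and prove the exact converse to the Alon–Spencer inequality for regular graphs.

## 1. Introduction

Logarithms are natural. We write $\|A\|_p$ for the $\ell^p$ operator norm, and $\|A\|=\|A\|_2$. For a nonzero complex matrix $A$, put
$$
\|A\|_\Delta=\max_{\xi}\frac{\|A\xi\|}{\|\xi\|},\qquad
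\|A\|_P=\max_{\xi,\eta}\frac{|\langle A\xi,\eta\rangle|}{\|\xi\|\|\eta\|},\qquad
h(A)=\frac{\sqrt{\|A\|_1\|A\|_\infty}}{\|A\|}\ge1,
$$
where $\xi,\eta$ range over nonzero binary ($0$–$1$) vectors. We study the ratios
$$
r_P(A)=\frac{\|A\|}{\|A\|_P},\qquad r_\Delta(A)=\frac{\|A\|^2}{\|A\|_\Delta^2}.
$$

### Previous results

Extending work of Bollobás–Nikiforov [BN] and Bilu–Linial [BL], Lev [L1, Theorems 1 and 2] proved
$$
r_\Delta(A)\le128(\log h(A)+2),\qquad r_P(A)\le32\sqrt2\,(\log h(A)+4), \tag{1}
$$
and showed that the order $\log h$ is necessary. These are the best height bounds I know of for real or complex matrices. The second is used in this form in [N, Appendix B].

Lev asked whether the order $\log h$ is necessary for adjacency matrices of graphs. His examples give order $\sqrt{\log h}$ for both ratios. A recent weighted example with logarithmic $r_P$ is in [KLLW, Proposition C.5]. For bounds in terms of the dimension, see [DKS, L2, N].

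One sharp result comes from probability. Let $\rho$ be the maximal correlation of two $\sigma$-algebras, and let $\tau$ be the maximal correlation of their indicator functions. Following [BB, BBJ], Peyre [P] proved the optimal inequality $\rho\le\tau(1-\log\tau)$. A nonnegative matrix can be padded to a joint distribution by adding a very heavy row and column. In this way Peyre's theorem yields the bound on $r_P$ in Theorem 1(a) below. I do not claim that case as new.

### New results

For $L\ge0$ put
$$E(L)=L-e^{-L}\sinh L=L^2\int_0^1\!\!\int_0^1e^{-2L|s-t|}\,ds\,dt .$$
For $h\ge1$, define $F(h)\ge1$, $b(h)\ge0$ and $G(h)$ by
$$
\frac{e^{F-1}}{F}=h,\qquad \frac{\sinh b}{b}=h,\qquad G=\frac{b^2}{E(b)},
$$
with $b(1)=0$ and $G(1)=1$. These functions are continuous and increasing. As $h\to\infty$,
$$
\begin{aligned}
F(h)&=\log h+\log\log h+1+o(1),\\
b(h)&=\log h+\log\log h+\log2+o(1),\\
G(h)&=b(h)+\tfrac12+o(1).
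\end{aligned}
$$

For a given class of matrices, let $R_P(h)$ and $R_\Delta(h)$ be the suprema of $r_P$ and $r_\Delta$ over its members of height at most $h$.

**Theorem 1.** *Let $h\ge1$.*

*(a) For nonnegative matrices, $R_P(h)=F(h)$ and $R_\Delta(h)=G(h)$.*

*(b) For real matrices, $R_P(h)=2F(h)$ and $R_\Delta(h)=2G(h)$.*

*(c) For complex matrices, with $\gamma=\sqrt{32/(3\pi^2)}<1.04$,*
$$
\begin{aligned}
4F(h)&\le R_P(h)\le\min\{4F(\gamma^2h),\ 4.34\,F(h)\},\\
4G(h)&\le R_\Delta(h)\le\min\{4G(\gamma h),\ 4.34\,G(h)\}.
\end{aligned}
$$
*All the lower bounds hold already for Hermitian matrices.*

Thus the optimal right-hand side in each inequality of (1) is
$$4\log h+4\log\log h+O(1)\qquad(h\to\infty).$$
The gaps between the bounds in (c) tend to $8\log\gamma<0.32$ and $4\log\gamma<0.16$, respectively. I do not determine the complex extremal functions exactly. A simple consequence of the proof, stronger than (1) at every height, is
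$$
r_\Delta(A)\le7(\log h(A)+2),\qquad r_P(A)\le7(\log h(A)+1). \tag{2}
$$

The next theorem needs no control of row or column sums. For $4/3\le p<2$, let $p'$ be the conjugate exponent and put
$$
\theta=\frac2p-1,\qquad h_p(A)=\frac{\sqrt{\|A\|_p\|A\|_{p'}}}{\|A\|}.
$$
By the Riesz–Thorin theorem, $1\le h_p(A)\le h(A)^\theta$.

**Theorem 2.** *Let $\kappa=1,2,4$ for nonnegative, real and complex matrices, respectively. For $4/3\le p<2$,*
$$\max\{r_P(A),r_\Delta(A)\}\le\frac\kappa\theta\,F(4h_p(A)).$$
*In each class, the supremum of either ratio subject to $h_p(A)\le h$ is at least $\kappa b(h)/\theta$. It therefore equals $\frac\kappa\theta(\log h+\log\log h+O(1))$ as $h\to\infty$, uniformly in $p$.*

With $p=4/3$, this always recovers the order of (1), and it can be much stronger. For example, let $H_n$ be a Hadamard matrix and $A=(1)\oplus n^{-3/4}H_n$. Then $h(A)=n^{1/4}$, while $h_{4/3}(A)=1$ by interpolation. So (1) gives $O(\log n)$ and Theorem 2 gives $O(1)$.

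Finally, consider graphs, always simple and with at least one edge. The height of an adjacency matrix is the maximum degree divided by the spectral radius. For a $d$-regular graph with vertex set $V$ of size $n$, let $\sigma$ be its second singular value and put
$$
\delta^2=\max_{\varnothing\ne X\subsetneq V}
\frac{\sum_{v\in V}\bigl(|N(v)\cap X|-d|X|/n\bigr)^2}{|X|(1-|X|/n)} .
$$
The Alon–Spencer inequality [AS, Theorem 9.2.4] says that $\delta\le\sigma$.

**Theorem 3.** *Let $h\ge1$.*

*(a) For adjacency matrices of graphs, $R_P(h)=F(h)$ and $R_\Delta(h)=G(h)$.*

*(b) Every $d$-regular graph satisfies $\sigma^2\le G(d/\sigma)\,\delta^2$. The supremum of $\sigma^2/\delta^2$ over regular graphs with $d/\sigma\le h$ is exactly $G(h)$.*

Part (a) answers Lev's question. Part (b) is the counterpart of Peyre's theorem in which only one test function is an indicator. It also shows that [L1, Theorem 3 and Corollary 3] have the right order, as Lev expected.

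The proofs use level-set decompositions, as does [P], and the standard device of averaging over a random phase. The main point is that a single band of pairs of levels gives the optimal estimate for both norms.

## 2. The band lemma

A *layering* of a vector $x$ is a bounded measurable family of vectors $(u_s)_{s>0}$, vanishing for large $s$, with $\int_0^\infty u_s\,ds=x$. It is *nested* if
$$\langle u_s,u_{s'}\rangle=\|u_s\|^2\qquad\text{whenever }s'\le s.$$
For a function $f\ge0$, write $[f]=\int_0^\infty2sf(s)\,ds$. Expanding $\langle x,x\rangle$ shows that a nested layering satisfies
$$[\,\|u_s\|^2\,]=\|x\|^2. \tag{3}$$

The *standard layering* has $u_s(j)=x_j/|x_j|$ if $|x_j|>s$, and $u_s(j)=0$ otherwise. It is nested, and it satisfies $\|u_s\|_1=\|u_s\|^2$ and $\|u_s\|_\infty\le1$.

Given layerings $(u_s)$ of $x$ and $(v_t)$ of $y$, define, for $L\ge0$ and $c\in\mathbb R$,
$$
M_{L,c}=\iint_{|\log(s/t)-c|\le L}\langle Au_s,v_t\rangle\,ds\,dt .
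$$

**Lemma 4.** *In each part, the hypothesis is assumed for all $s,t>0$, with nonnegative measurable majorants.*

*(i) If $|\langle Au_s,v_t\rangle|\le f(s)g(t)$, then $|M_{L,c}|\le L\sqrt{[f^2][g^2]}$.*

*(ii) If $\|Au_s\|\le f(s)$ and $(v_t)$ is nested, then $|M_{L,c}|\le\sqrt{E(L)[f^2]}\,\|y\|$.*

*(iii) If $\operatorname{Re}\langle Au_s,v_t\rangle\le\min\{\varphi(s),\psi(t)\}$ and $0<[\varphi],[\psi]<\infty$, then for some $c$,*
$$\operatorname{Re}\bigl(\langle Ax,y\rangle-M_{L,c}\bigr)\le e^{-L}\sqrt{[\varphi][\psi]}.$$

*Proof.* (i) Substituting $s=e^rt$ gives
$$|M_{L,c}|\le\int_{c-L}^{c+L}\int_0^\infty e^rf(e^rt)g(t)\,t\,dt\,dr.$$
By Cauchy–Schwarz, the inner integral is at most $\frac12\sqrt{[f^2][g^2]}$.

(ii) Let $w_s=\int_{|\log(s/t)-c|\le L}v_t\,dt$. Then
$$|M_{L,c}|\le\int_0^\infty f(s)\|w_s\|\,ds\le\sqrt{[f^2]}\left(\int_0^\infty\|w_s\|^2\frac{ds}{2s}\right)^{1/2}.$$
The set of $s$ for which both $(s,t)$ and $(s,t')$ lie in the band has $ds/s$-measure $(2L-|\log(t/t')|)_+$. Nestedness and (3) therefore give
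$$
\begin{aligned}
\int_0^\infty\|w_s\|^2\frac{ds}{2s}
&=\int_0^\infty\|v_t\|^2\int_0^t\bigl(2L-\log(t/t')\bigr)_+\,dt'\,dt\\
&=\frac{\|y\|^2}{2}\int_0^{2L}(2L-r)e^{-r}\,dr=E(L)\|y\|^2 .
\end{aligned}
$$

(iii) The complement of the band consists of the regions $t<e^{-c-L}s$ and $s<e^{c-L}t$. Use the majorant $\varphi$ on the first and $\psi$ on the second. The total is at most $\frac12e^{-L}(e^{-c}[\varphi]+e^c[\psi])$. Choose $c$ to make the two terms equal. ∎

We will optimize over $L$ as follows.

**Lemma 5.** *Let $K,r>0$ and $h\ge1$.*

*(i) If $1\le KL/r+he^{-L}$ for all $L\ge0$, then $r\le KF(h)$.*

*(ii) If $1\le\sqrt{KE(L)/r}+he^{-L}$ for all $L\ge0$, then $r\le KG(h)$.*

*(iii) If $1\le\sqrt{KL/r}+he^{-L}$ for all $L\ge0$, then $r\le KF(2h)$.*

*Proof.* By continuity we may assume $h>1$.

For (i), take $L=F(h)-1$, so that $1-he^{-L}=L/(1+L)$.

For (ii), take $L=b(h)$, so that $1-he^{-L}=E(L)/L$.

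For (iii), take $L=F(2h)-1$. Then $KL/r\ge\bigl(1-\frac1{2+2L}\bigr)^2\ge L/(1+L)$. ∎

## 3. Upper bounds in Theorem 1

Define a norm on $\mathbb C^n$ by
$$\|u\|_*=\inf\Bigl\{\sum_k|c_k|\|\xi_k\|:\ u=\sum_kc_k\xi_k,\ c_k\in\mathbb C,\ \xi_k\text{ binary}\Bigr\}.$$
The triangle inequality gives
$$\|Au\|\le\|A\|_\Delta\|u\|_*,\qquad |\langle Au,v\rangle|\le\|A\|_P\|u\|_*\|v\|_*. \tag{4}$$
We also have
$$|\langle Au,v\rangle|\le\min\{\|A\|_1\|u\|_1\|v\|_\infty,\ \|A\|_\infty\|u\|_\infty\|v\|_1\}. \tag{5}$$
Below, $\omega$ is uniformly distributed on the complex unit circle.

**Lemma 6.** *(i) Suppose that every entry of $u$ has modulus $0$ or $1$. Then $\|u\|_*^2\le K\|u\|^2$, where $K=1,\ 2,\ 4.34$ for nonnegative, real and complex $u$, respectively.*

*(ii) Every complex unit vector $x$ has a layering with*
$$[\,\|u_s\|_*^2\,]\le4,\qquad \|u_s\|_\infty\le\frac4\pi,\qquad [\,\|u_s\|_1\,]=\frac8{3\pi}.$$

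*Proof.* (i) A nonnegative $u$ is binary. A real $u$ is a difference of two binary vectors with disjoint supports.

In the complex case, let $\tau=3\pi/8$ and let $\xi_\omega$ be the indicator of $\{j:\operatorname{Re}(\bar\omega u_j)>\cos\tau\}$. Then
$$\mathbb E\,\omega\xi_\omega=\frac{\sin\tau}{\pi}u,\qquad \mathbb E\|\xi_\omega\|^2=\frac\tau\pi\|u\|^2.$$
By convexity, $\|u\|_*^2\le\frac{\pi\tau}{\sin^2\tau}\|u\|^2$. The constant equals $3\pi^2/(4+2\sqrt2)<4.34$.

(ii) Let $\xi_{\omega,s}$ be the indicator of $\{j:\operatorname{Re}(\bar\omega x_j)>s\}$, and put $u_s=4\,\mathbb E\,\omega\xi_{\omega,s}$. Explicitly,
$$u_s(j)=\frac4\pi\,\frac{x_j}{|x_j|}\sqrt{1-\frac{s^2}{|x_j|^2}}\qquad(s<|x_j|),$$
and $u_s(j)=0$ otherwise. So $\|u_s\|_\infty\le4/\pi$, and integration gives $\int u_s\,ds=x$ and $[\,\|u_s\|_1\,]=8/(3\pi)$. Finally,
$$[\,\|u_s\|_*^2\,]\le16\,\mathbb E\int_0^\infty 2s\|\xi_{\omega,s}\|^2\,ds=16\sum_j\mathbb E\bigl(\operatorname{Re}\bar\omega x_j\bigr)_+^2=4.\qquad∎$$

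Now suppose $h(A)\le h$. Choose unit vectors $x,y$ with $\langle Ax,y\rangle=\|A\|$. They can be taken real if $A$ is real, and nonnegative if $A$ is nonnegative.

Use their standard layerings. By (5), Lemma 4(iii) applies with $[\varphi]=\|A\|_1$ and $[\psi]=\|A\|_\infty$. Bound $M_{L,c}$ by Lemma 4(i) or (ii), using (3), (4) and Lemma 6(i). After division by $\|A\|$, we obtain for every $L\ge0$
$$
1\le\frac{KL}{r_P(A)}+he^{-L},\qquad
1\le\sqrt{\frac{KE(L)}{r_\Delta(A)}}+he^{-L}. \tag{6}
$$
Lemma 5 gives $r_P(A)\le KF(h)$ and $r_\Delta(A)\le KG(h)$, with $K=1,\ 2,\ 4.34$ in the three classes.

Two bounds in (c) remain. First use the layering of Lemma 6(ii) for both $x$ and $y$. By (5), we may take $[\varphi]=\gamma^2\|A\|_1$ and $[\psi]=\gamma^2\|A\|_\infty$. The first inequality in (6) then holds with $(K,h)$ replaced by $(4,\gamma^2h)$.

Next use that layering for $x$ and the standard layering for $y$. We may take $[\varphi]=\frac8{3\pi}\|A\|_1$ and $[\psi]=\frac4\pi\|A\|_\infty$. The second inequality in (6) then holds with $(K,h)$ replaced by $(4,\gamma h)$. Lemma 5 completes the proof of the upper bounds.

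To deduce (2), note that $F(h)-\log F(h)=1+\log h$ and $\log F\le F/e$. Hence $F(h)\le\frac e{e-1}(1+\log h)$. Since $E(L)\le L$, (6) and Lemma 5(iii) give $r_\Delta(A)\le4.34F(2h)$. Now use $4.34\,e/(e-1)<7$.

## 4. Lower bounds in Theorem 1

### Nonnegative matrices

We discretize averages of dilations. Peyre's optimality construction [P] is in a similar spirit.

**Lemma 7.** *Let $\mu$ be a nonzero, finite, even, compactly supported positive measure on $\mathbb R$. Put $\Phi(c)=\int e^{-|t-c|}\,d\mu(t)$. There are symmetric nonnegative matrices $B_N$ such that $\|B_N\|\to\mu(\mathbb R)$ and*
$$
\|B_N\|_P\le\sup\Phi,\qquad \|B_N\|_\Delta^2\le\int\Phi\,d\mu,\qquad
\|B_N\|_p\le\int\cosh\bigl((\tfrac2p-1)t\bigr)\,d\mu(t)
$$
*for all $1\le p\le\infty$.*

*Proof.* For functions on $(0,\infty)$, put $U_tf(z)=e^tf(e^{2t}z)$. These operators preserve nonnegativity, form a unitary group on $L^2$, and have norm $e^{(1-2/p)t}$ on $L^p$. Let $T=\int U_t\,d\mu(t)$. It is self-adjoint because $\mu$ is even.

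Let $\iota$ send $x\in\mathbb C^N$ to $\sum_jx_j\mathbf 1_{(j-1,j]}$, and set $B_N=\iota^*T\iota$. Both $\iota$ and $\iota^*$ are contractions for every $p$. This gives the bound on $\|B_N\|_p$, and in particular $\|B_N\|\le\mu(\mathbb R)$.

For sets $X,Y$ of finite positive measure, put $c=\frac12\log(|X|/|Y|)$. Then
$$0\le\langle U_t\mathbf 1_X,\mathbf 1_Y\rangle\le\min\{e^{-t}|X|,e^t|Y|\}=\sqrt{|X||Y|}\,e^{-|t-c|}.$$
Integrating gives the bound on $\|B_N\|_P$. The same estimate gives
$$\|T\mathbf 1_X\|^2=\iint\langle U_{t-s}\mathbf 1_X,\mathbf 1_X\rangle\,d\mu(s)\,d\mu(t)\le|X|\int\Phi\,d\mu,$$
which bounds $\|B_N\|_\Delta$.

Finally, let $g(z)=z^{-1/2}\mathbf 1_{[1,N]}(z)$ and $x_j=j^{-1/2}$. Then $\|\iota x-g\|=O(1)$ and $\langle U_tg,g\rangle=(\log N-2|t|)_+$. Hence $\langle B_Nx,x\rangle/\|x\|^2\to\mu(\mathbb R)$. ∎

Fix $L>0$. Let $\mu_0$ be half of Lebesgue measure on $[-L,L]$. Let $\mu_1$ be $\mu_0$ together with atoms of mass $\frac12$ at $\pm L$. On $[-L,L]$ their potentials are
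$$\Phi_0(c)=1-e^{-L}\cosh c,\qquad \Phi_1(c)=1.$$
Both decrease with $|c|$ outside this interval. Lemma 7 gives the following.

| Measure | $\lim\lVert B_N\rVert$ | Bound on row and column sums | Discrete norms |
|---|---|---|---|
| $\mu_1$ | $1+L$ | $e^L$ | $\lVert B_N\rVert_P\le1$ |
| $\mu_0$ | $L$ | $\sinh L$ | $\lVert B_N\rVert_P\le1$ and $\lVert B_N\rVert_\Delta^2\le E(L)$ |

Let $h>1$. With $\mu_1$ and $L<F(h)-1$, we have $h(B_N)<h$ for large $N$, and $\liminf r_P(B_N)\ge1+L$. With $\mu_0$ and $L<b(h)$, we again have $h(B_N)<h$ for large $N$, and $\liminf r_\Delta(B_N)\ge L^2/E(L)$.

Letting $L$ increase to the respective endpoints proves Theorem 1(a) for $h>1$. For $h=1$, use the matrix $(1)$.

### Signs and phases

**Lemma 8.** *Let $B\ne0$ be nonnegative and let $q$ be even. Let $w\in\mathbb C^q$ list the $q$th roots of unity, and put $A=B\otimes ww^*$. Then $\|A\|_p=q\|B\|_p$ for all $p$, and*
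$$r(A)\ge4\cos^2\Bigl(\frac\pi{2q}\Bigr)\,r(B)\qquad\text{for } r=r_P \text{ and } r=r_\Delta.$$

*Proof.* Write a vector as $\xi=\sum_l\xi_l\otimes e_l$, and put $z=\sum_l\bar w_l\xi_l$. Then $A\xi=(Bz)\otimes w$. Hölder's inequality gives $\|A\|_p\le q\|B\|_p$, and vectors of the form $x\otimes w$ give equality.

A sum of $k$ distinct $q$th roots of unity has modulus at most $g_k=\sin(\pi k/q)/\sin(\pi/q)$. Indeed, its projection on any fixed direction is maximized by $k$ consecutive roots. Also $g_k\le g_{q/2}$ for all $k$. For $1\le k\le q/2$, put
$$d_k=g_k-g_{k-1}=\frac{\cos((2k-1)\pi/(2q))}{\cos(\pi/(2q))}.$$
Pairing $k$ with $q/2+1-k$ shows that
$$C:=\sum_{k=1}^{q/2}d_k^2=\frac{q}{4\cos^2(\pi/(2q))}.$$

Suppose $\xi$ is binary. Let $\zeta_k$ be the indicator of the coordinates where $\sum_l\xi_l$ is at least $k$. Coordinatewise,
$$|z|\le\tilde z:=\sum_{k=1}^{q/2}d_k\zeta_k .$$
Since $\sum_k\|\zeta_k\|^2\le\|\xi\|^2$, Cauchy–Schwarz gives $\|\tilde z\|_*^2\le C\|\xi\|^2$.

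Define $\tilde z'$ in the same way from a second binary vector $\eta$. Because $B$ is nonnegative,
$$\|A\xi\|^2\le q\|B\tilde z\|^2,\qquad |\langle A\xi,\eta\rangle|\le\langle B\tilde z,\tilde z'\rangle.$$
By (4), $\|A\|_\Delta^2\le qC\|B\|_\Delta^2$ and $\|A\|_P\le C\|B\|_P$. So both ratios are multiplied by at least $q/C$. ∎

This operation preserves $h$ and every $h_p$, and it takes symmetric matrices to Hermitian ones. For $q=2$, the result is real and the factor is $2$. As $q\to\infty$, the factor tends to $4$. This completes the proof of Theorem 1. ∎

**Remark.** The matrices $ww^*$ have height $1$, and both of their ratios equal $q/\max_k(g_k^2/k)$. This tends to $\min_{0<\tau<\pi}\pi\tau/\sin^2\tau=4.335\ldots$ as $q\to\infty$. So $4.34$ in Theorem 1(c) cannot be replaced by $4.33$.

## 5. Proof of Theorem 2

We average over the position of the band, so that the remainder can be estimated on $\ell^p$ and $\ell^{p'}$. Note that $0<\theta\le\frac12$.

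Take unit vectors $x,y$ with their standard layerings. All sums below run over pairs with $x_jy_i\ne0$, and we write $\ell_{ij}=\log|x_j/y_i|$.

If $s,t$ are independent and uniform on $(0,|x_j|)$ and $(0,|y_i|)$, then $\log(s/t)=\ell_{ij}+Z$, where $Z$ has density $\frac12e^{-|z|}$. Thus
$$M_{L,c}=\sum A_{ij}x_j\bar y_i\,\Pr(|\ell_{ij}+Z-c|\le L). \tag{7}$$

Let $\lambda(z)=\frac\theta2\operatorname{sech}^2(\theta z)$, a probability density, and put
$$m(z)=\lambda(z)-\lambda''(z)=\lambda(z)\bigl(1-4\theta^2+6\theta^2\operatorname{sech}^2(\theta z)\bigr).$$
Since $\theta\le\frac12$, the function $m$ is an even probability density. Integration by parts gives $m*\frac12e^{-|\cdot|}=\lambda$. The distribution function of $\lambda$ is $\frac12e^{\theta z}\operatorname{sech}(\theta z)$.

For $a\in\mathbb R$, set $\overline M=\int M_{L,c}\,m(c-a)\,dc$. By (7), we have $\langle Ax,y\rangle-\overline M=S_++S_-$, where
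$$
S_\pm=\frac12e^{-\theta(L\pm a)}\sum A_{ij}x_j\bar y_i\,e^{\pm\theta\ell_{ij}}
\operatorname{sech}\bigl(\theta(\ell_{ij}-a\mp L)\bigr).
$$

The function $\operatorname{sech}$ is the characteristic function of the probability density $\frac12\operatorname{sech}(\pi t/2)$. Hence the last sum is an average of unimodular multiples of the sums
$$\sum A_{ij}\,x_j|x_j|^{\zeta}\;\bar y_i|y_i|^{-\zeta},\qquad \operatorname{Re}\zeta=\pm\theta.$$
We have $p(1+\theta)=p'(1-\theta)=2$. Hölder's inequality therefore bounds these sums by $\|A\|_p$ for the plus sign, and by $\|A\|_{p'}$ for the minus sign. Choosing $a$ to balance the two bounds gives
$$|\langle Ax,y\rangle-\overline M|\le e^{-\theta L}h_p(A)\|A\|.$$

The estimates in Lemma 4(i) and (ii) do not depend on $c$, so they apply to $\overline M$. Consequently, for any complex $A$ and unit vectors $x,y$,
$$
|\langle Ax,y\rangle|\le e^{-\theta L}h_p(A)\|A\|+
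\begin{cases}
L\|A\|_P&\text{if }x,y\ge0,\\
\sqrt L\,\|A\|_\Delta&\text{if }x\ge0.
\end{cases} \tag{8}
$$

A real unit vector is $x_+-x_-$, with $\|x_+\|+\|x_-\|\le\sqrt2$. A complex unit vector satisfies
$$x=4\,\mathbb E\,\omega(\operatorname{Re}\bar\omega x)_+,\qquad 4\,\mathbb E\|(\operatorname{Re}\bar\omega x)_+\|\le2.$$
Take a norm-attaining pair $x,y$ in the same class as $A$. Decompose both vectors for the first case of (8), and only $x$ for the second. By homogeneity,
$$
1\le\frac{\kappa L}{r_P(A)}+\kappa h_p(A)e^{-\theta L},\qquad
1\le\sqrt{\frac{\kappa L}{r_\Delta(A)}}+\sqrt\kappa\,h_p(A)e^{-\theta L}.
$$
Apply Lemma 5(i) and (iii) in the variable $\theta L$, with $K=\kappa/\theta$. Since $\kappa\le4$ and $2\sqrt\kappa\le4$, this proves the upper bound.

For the lower bound we may assume $h>1$. Use Lemma 7 with $\mu_0$ and $0<L<b(h)/\theta$. Then
$$\limsup h_p(B_N)\le\frac{\sinh(\theta L)}{\theta L}<h,$$
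and both ratios have lower limit at least $L$. Let $L\to b(h)/\theta$, and apply Lemma 8 for the real and complex classes. ∎

## 6. Proof of Theorem 3

Write $J_k$ for the all-ones matrix of order $k$. For $h=1$, the lower bounds are given by a single edge, so in the constructions we assume $h>1$.

### Part (a)

The upper bounds follow from Theorem 1(a). For the lower bounds, fix one of the symmetric nonnegative matrices $B$ from Section 4 with $h(B)<h$. Let its order be $N$, and scale it so that its entries lie in $[0,1]$.

A sum of $k$ binary vectors satisfies $\|\sum_l\xi_l\|_*^2\le k\sum_l\|\xi_l\|^2$. As in Lemma 8, it follows that
$$\|B\otimes J_k\|=k\|B\|,\qquad \|B\otimes J_k\|_P\le k\|B\|_P,\qquad \|B\otimes J_k\|_\Delta\le k\|B\|_\Delta .$$

Form a random graph on $\nu=Nk$ vertices, with independent edges whose probabilities are the off-diagonal entries of $B\otimes J_k$. Let $W$ be its adjacency matrix minus the expectation.

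A closed walk $i_1i_2i_3i_4$ contributes to $\mathbb E\operatorname{tr}W^4$ only if $i_1=i_3$ or $i_2=i_4$. So $\mathbb E\operatorname{tr}W^4\le2\nu^3$, and $\|W\|\le2\nu^{3/4}$ with probability at least $7/8$. By Hoeffding's inequality, with probability tending to $1$ no degree exceeds its mean by more than $\nu^{3/4}$.

Thus for large $\nu$ there is a graph $\Gamma_k$ whose adjacency matrix satisfies
$$\|A_k-B\otimes J_k\|\le2\nu^{3/4}+1,\qquad \|A_k\|_\infty\le k\|B\|_\infty+\nu^{3/4}. \tag{9}$$
Both discrete norms are dominated by the operator norm. Therefore, as $k\to\infty$,
$$\limsup h(A_k)\le h(B)<h,\qquad \liminf r(A_k)\ge r(B)\quad(r=r_P,\ r_\Delta).$$
This proves (a).

**Remark.** Apply (9) with $B=(1/\sqrt{ij})_{i,j\le N}$ and $k=N^3$. Here $\|B\|>\log N$ and $\|B\|_P\le4$, so we obtain graphs on $\nu$ vertices with $r_P\ge c\log\nu$, for an absolute $c>0$. Hence the bound $r_P\le\frac14\log\nu+1$ of [L2, Theorem 1] also has the right order for simple graphs.

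### Part (b): the inequality

For a nonempty proper subset $X$ of density $a=|X|/n$, put
$$\chi_X=\frac{\mathbf 1_X-a\mathbf 1}{1-a}.$$
Then $\|\chi_X\|^2=na/(1-a)$, and the definition of $\delta$ gives $\|A\chi_X\|\le\delta\|\chi_X\|$. If $X\subseteq Y\subsetneq V$, direct computation gives $\langle\chi_X,\chi_Y\rangle=\|\chi_X\|^2$.

For any nonempty proper subsets $X,Y$, of densities $a,a'$, we have $\langle A\mathbf 1_X,\mathbf 1_Y\rangle\le dn\min(a,a')$. Hence
$$
\langle A\chi_X,\chi_Y\rangle=\frac{\langle A\mathbf 1_X,\mathbf 1_Y\rangle-dnaa'}{(1-a)(1-a')}
\le d\min\{\|\chi_X\|^2,\|\chi_Y\|^2\}. \tag{10}
$$

Since $\sigma=\|A-\frac dnJ_n\|$, there are real unit vectors $x,y\perp\mathbf 1$ with $\langle Ax,y\rangle=\sigma$. The vector $x$ is a constant plus a positive combination of the indicators of its nonempty proper superlevel sets $X_1\supset\dots\supset X_l$. Projecting onto $\mathbf 1^\perp$ gives $x=\sum_jc_j\chi_{X_j}$ with all $c_j>0$.

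Let $u_s$ take the values $\chi_{X_1},\dots,\chi_{X_l}$ on consecutive intervals of lengths $c_1,\dots,c_l$ starting at $0$, and vanish afterwards. This is a nested layering of $x$. Construct $(v_t)$ from $y$ in the same way.

By (3) and (10), Lemma 4(iii) applies with $[\varphi]=[\psi]=d$. Lemma 4(ii) applies with $[f^2]=\delta^2$. Thus
$$\sigma\le\delta\sqrt{E(L)}+de^{-L}\qquad(L\ge0),$$
and Lemma 5(ii) gives $\sigma^2\le G(d/\sigma)\delta^2$.

### Part (b): sharpness

Take $B$ and $\Gamma_k$ as in part (a). Let $d$ be the maximum degree of $\Gamma_k$; by (9), it has order $k$. We embed $\Gamma_k$ in a $d$-regular graph.

Bilu and Linial [BL] proved that for every $d\ge3$ there are arbitrarily large $d$-regular graphs with second singular value $O(\sqrt{d\log^3d})$. Choose such a graph $H$ on $n\ge k\nu$ vertices, large enough to contain $\nu$ vertices at pairwise distances at least $4$. Identify these with the vertices of $\Gamma_k$.

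For each edge $uv$ of $\Gamma_k$, choose $H$-neighbours $u'$ of $u$ and $v'$ of $v$, never choosing a vertex twice. This is possible because the relevant neighbourhoods are disjoint and have size $d$. Replace the edges $uu',vv'$ by $uv,u'v'$. The resulting graph is simple and $d$-regular.

The deleted edges form a star forest, whose adjacency matrix has norm at most $\sqrt d$. The edges $u'v'$ form a matching. So the new adjacency matrix $\tilde A$ satisfies
$$\Bigl\|\tilde A-\frac dnJ_n-(A_k\oplus0)\Bigr\|\le O\bigl(\sqrt{d\log^3d}\bigr)+\sqrt d+1=o(k).$$
Hence $\sigma=k\|B\|+o(k)$, and $d/\sigma<h$ for large $k$.

The quotient defining $\delta$ is unchanged when $X$ is replaced by its complement. So it suffices to consider $|X|\le n/2$. For such $X$,
$$\Bigl\|\Bigl(\tilde A-\frac dnJ_n\Bigr)\mathbf 1_X\Bigr\|\le\|A_k\|_\Delta\sqrt{\min(|X|,\nu)}+o(k)\sqrt{|X|}.$$
Moreover, $|X|(1-|X|/n)$ is at least $|X|/2$, and is also at least $(1-\nu/n)\min(|X|,\nu)$. Therefore $\delta\le k\|B\|_\Delta+o(k)$, and
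$$\liminf_{k\to\infty}\sigma^2/\delta^2\ge r_\Delta(B).$$
By Section 4, $r_\Delta(B)$ can be taken arbitrarily close to $G(h)$. ∎
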